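# One formula compares cardinalities: a short proof of Bès's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bès proved that adding any non-definable cardinality relation to the weak monadic second-order logic of $(\mathbb N,<)$ makes addition and multiplication definable. We give a short proof, in which one explicit formula defines $|X|\le |Y|$ in every such expansion. There is no analysis of periodicity, no induction on the arity and no reduction to unary relations. The same formula gives Bès's undecidability theorem for finite orders. The proof applies unchanged to every non-definable relation that is insensitive to inserting and deleting unused positions.

## 1. Introduction

Set variables range over finite subsets of $\mathbb N$, and *definable* means definable in weak monadic second-order logic (WMSO). A relation $R(X_1,\dots,X_n)$ is a *cardinality relation* if its truth depends only on $|X_1|,\dots,|X_n|$. For $q\ge1$, let $\mathcal M_q$ be the restriction of $(\mathbb N,<,R)$ to $[0,q)$.

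**Theorem (Bès [1]).** *Let $R$ be a cardinality relation that is not definable in $(\mathbb N,<)$.*

1. *Addition and multiplication are definable in $(\mathbb N,<,R)$. Hence its WMSO theory is undecidable.*
2. *It is undecidable whether a monadic second-order sentence over $\{<,R\}$ holds in some $\mathcal M_q$.*

### Previous work

Undecidability for the relation $|X|=|Y|$ goes back to Robinson [8]. Klaedtke and Rueß [5] treated linear inequalities between cardinalities.

The only proof of the full theorem that I know is Bès's. It first characterises the definable cardinality relations by their sections and a property called strong ultimate periodicity. An induction on $n$, with one case for each way this characterisation can fail, then produces a non-definable unary cardinality relation. From that relation he defines equicardinality, and then arithmetic. Part 2 needs a notion of quasi-equicardinality, estimates on the sizes of witnesses, and a second induction on $n$.

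### What is new

We replace everything before the standard passage from equicardinality to arithmetic by one observation:

> For a non-regular language with a neutral letter, $k\le l$ if and only if every word of length $k$ is Nerode-equivalent to a word of length $l$.

The right-hand side can be written directly as a formula (Section 2). The only outside result needed for part 1 is the undecidability of arithmetic. Part 2 follows because each failure of the formula has a finite witness (Section 3). Bès's reduction to unary relations becomes a corollary, and all these results hold for a wider class of relations (Section 4).

### Sources of the ideas

The equivalence on words is Nerode's [7], and describing a run of an automaton by sets is due to Büchi, Elgot and Trakhtenbrot [3]. Bès's formulas, one of which he credits to a referee, test whether two sets are interchangeable in all contexts. His strategy for part 2, which we keep, is to work in an initial segment where comparisons are correct.

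Zetzsche, Kuske and Lohrey [10] use Nerode classes to count. They obtain undecidable languages from non-regular ones by Boolean operations and transductions.

Closest to our formula is the congruence game of Bojańczyk, Kelmendi, Stefański and Zetzsche [2], in which words written in one family of intervals are answered by words in another. They use it to express unboundedness over $\omega$-words, and then invoke the undecidability of MSO+U. The point here is that a single finite exchange of this kind compares two cardinalities *exactly*.

## 2. Proof of part 1

Let $\Sigma=\{0,1\}^n$ and $\mathbf 0=(0,\dots,0)$. A word $w_0\cdots w_{k-1}$ over $\Sigma$ *codes* the tuple whose $i$-th set is $\{t<k : \text{the $i$-th bit of } w_t \text{ is } 1\}$. Let $L$ be the set of all codes of tuples in $R$. The only property of cardinality relations that we use is that the letter $\mathbf 0$ is *neutral*:

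$$u\,\mathbf 0\,v\in L\iff uv\in L\qquad\text{for all words }u,v. \tag{N}$$

Write $u\sim v$ if $uz\in L\Leftrightarrow vz\in L$ for every word $z$. Then $u\sim v$ implies $uw\sim vw$ for every word $w$.

Let $X\preceq Y$ be the formula

$$\boxed{\ \forall\,\bar U\subseteq X\ \ \exists\,\bar V\subseteq Y\ \ \forall\,\bar Z> X\cup Y\quad \bigl(R(\bar U\cup\bar Z)\leftrightarrow R(\bar V\cup\bar Z)\bigr).\ }$$

Here $\bar U,\bar V,\bar Z$ are $n$-tuples of sets, and inclusions and unions are componentwise. The condition $\bar Z>X\cup Y$ says that every element of every $Z_i$ exceeds every element of $X\cup Y$.

**Lemma.** *If $R$ satisfies* (N) *and is not definable in $(\mathbb N,<)$, then $X\preceq Y$ holds if and only if $|X|\le|Y|$.*

*Proof.* Choosing $\bar U\subseteq X$ amounts to writing a word $u$ of length $|X|$ on the positions of $X$, from left to right. Choosing $\bar V\subseteq Y$ amounts to writing a word $v$ of length $|Y|$ on $Y$. Choosing $\bar Z$ amounts to writing an arbitrary word $z$ after $X\cup Y$. The tuples $\bar U\cup\bar Z$ and $\bar V\cup\bar Z$ are then coded by $uz$ and $vz$ with some letters $\mathbf 0$ inserted. So, by (N), $X\preceq Y$ says:

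$$\text{every word of length }|X|\text{ is $\sim$-equivalent to a word of length }|Y|. \tag{$*$}$$

If $|X|\le|Y|$, this is true: pad the word with letters $\mathbf 0$.

Suppose that $(*)$ holds and $|X|>|Y|$. Any word of length at least $|X|$ is equivalent to a shorter one, obtained by replacing its prefix of length $|X|$. Hence every word is equivalent to one of length less than $|X|$, and there are only finitely many classes $[u]$.

But then $R$ is definable in $(\mathbb N,<)$, by guessing the class of each prefix. Explicitly, $R(\bar X)$ holds if and only if there are a number $m$ above all the $X_i$ and a colouring of $[0,m]$ by classes such that:

- position $0$ has the class of the empty word;
- if $t<m$ has colour $[u]$ and the letter of $\bar X$ at $t$ is $a$, then $t+1$ has colour $[ua]$;
- the colour of $m$ is a class contained in $L$.

With one set variable for each colour, this is a WMSO formula over $<$. This contradicts the hypothesis. ∎

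The rest is standard (compare [8] and [1, §3]). Write $X\approx Y$ for $X\preceq Y\wedge Y\preceq X$. By the Lemma, addition is defined by

$$x+y=z\iff x\le z\ \wedge\ [x,z)\approx[0,y). \tag{A}$$

For $y=0$, the equation $xy=z$ says $z=0$. For $y>0$,

$$xy=z\iff \exists A\ \bigl(A\approx[0,x)\ \wedge\ \{0\}\cup(A+y)\subseteq A\cup\{z\}\bigr). \tag{M}$$

The inclusion is expressed using (A): the set $A\cup\{z\}$ contains $0$ and, for each $a\in A$, contains some $b$ with $a+y=b$.

To check (M), note that if $xy=z$, then $A=\{jy: 0\le j<x\}$ is a witness. Conversely, for any witness $A$, the left side of the inclusion has $x+1$ elements and the right side has at most $x+1$. So the two sides are equal and $z\notin A$. Summing their elements gives $\sum A+xy=\sum A+z$, so $xy=z$.

Thus $+$ and $\times$ are definable. Since the first-order theory of $(\mathbb N,+,\times)$ is undecidable, so is the WMSO theory of $(\mathbb N,<,R)$. ∎

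## 3. Proof of part 2

For $m\ge 1$, let $\mathcal A_m$ be $[0,m)$ with the graphs of $+$ and $\times$ restricted to it. As in [1], we start from the arithmetical form of Trakhtenbrot's theorem [9]: *it is undecidable whether a first-order sentence holds in some $\mathcal A_m$.* This also follows from the undecidability of Diophantine equations [6], since a solution and all its intermediate sums and products lie in some $[0,m)$.

For fixed $X,Y\subseteq[0,q)$, evaluating $X\preceq Y$ in $\mathcal M_q$ instead of $\mathbb N$ only shrinks the range of the quantifier $\forall\bar Z$. The Lemma therefore gives two facts.

**(a)** If $|X|\le|Y|$, then $X\preceq Y$ holds in every $\mathcal M_q$ containing $X$ and $Y$.

**(b)** If $|X|>|Y|$, then $X\preceq Y$ fails in $\mathcal M_q$ for all sufficiently large $q$. Indeed, its failure in $\mathbb N$ is witnessed by one $\bar U$ and finitely many $\bar Z$, one for each $\bar V\subseteq Y$.

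Let $G(m)$ be the formula

$$\forall X,Y\subseteq[0,m)\ \ \neg\bigl(X\preceq Y\ \wedge\ Y\cup\{m\}\preceq X\bigr).$$

*For each $m$, $G(m)$ holds in all sufficiently large $\mathcal M_q$.* For each of the finitely many pairs $X,Y$, we have $|X|>|Y|$ or $|Y\cup\{m\}|>|X|$, so (b) applies.

*If $G(m)$ holds in $\mathcal M_q$, then $\preceq$ correctly compares subsets of $[0,m)$ in $\mathcal M_q$.* If $|X|\le|Y|$, then $X\preceq Y$ by (a). If $|X|>|Y|$, then $Y\cup\{m\}\preceq X$ by (a), so $G(m)$ forbids $X\preceq Y$.

Given a first-order sentence $\sigma$ about the graphs of $+$ and $\times$, substitute the definitions from Section 2. Then restrict to $[0,m)$ all quantifiers except those inside $\preceq$, and call the result $\sigma^*(m)$.

For $x,y,z<m$, the intervals in (A) and (M), and the witness $A\subseteq[0,z)$, lie in $[0,m)$. So if $m>0$ and $G(m)$ holds in $\mathcal M_q$, then $\sigma^*(m)$ holds there exactly when $\mathcal A_m\models\sigma$. Since each $m$ satisfies $G$ in some $\mathcal M_q$, the sentence $\sigma$ holds in some $\mathcal A_m$ if and only if

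$$\exists m\ \bigl(m>0\wedge G(m)\wedge\sigma^*(m)\bigr)$$

holds in some $\mathcal M_q$. This is the required reduction. ∎

## 4. Consequences

The proofs used only (N) and the non-definability of $R$, so they establish more than the Theorem states.

**Corollary 1.** *Both parts of the Theorem hold for every relation $R$ that satisfies* (N) *and is not definable in $(\mathbb N,<)$. The formulas defining $+$ and $\times$ depend only on the arity of $R$.*

For example, (N) holds for "$X_1$ and $X_2$ are disjoint and, read as opening and closing brackets, are well matched". This is not a cardinality relation. Hypothesis (N) cannot simply be dropped, since a predicate for the factorials is not definable but leaves the theory decidable [4]. That a neutral letter can force undecidability is a known phenomenon (see [2] and compare [10]). What Corollary 1 adds is a uniform definition of arithmetic on the positions themselves.

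We also recover Bès's reduction to unary relations and his definable criterion for definability. Only here do we use the other direction of the Büchi–Elgot–Trakhtenbrot theorem [3]: *the codes of a relation definable in $(\mathbb N,<)$ form a regular language.*

**Corollary 2.** *For $R$ satisfying* (N)*, the following are equivalent.*

1. *$R$ is definable in $(\mathbb N,<)$.*
2. *Every unary cardinality relation definable in $(\mathbb N,<,R)$ is definable in $(\mathbb N,<)$.*
3. *$(\mathbb N,<,R)\models\exists X\,\exists Y\,(Y\subsetneq X\wedge X\preceq Y)$.*

*Proof.* Suppose that 1 holds. Then 2 is immediate. Also $L$ is regular, so $\sim$ has finitely many classes. After padding with $\mathbf 0$, they all have representatives of one length $k$. By $(*)$, whose derivation used only (N), we get $[0,k]\preceq[0,k)$. So 3 holds.

Suppose that 1 fails. Then 3 fails by the Lemma. The formula $\exists x\,\exists y\,(x\cdot x=y\wedge X\approx[0,y))$ defines "$|X|$ is a square" in $(\mathbb N,<,R)$. This relation is not definable in $(\mathbb N,<)$, because $\{1^{k^2}:k\in\mathbb N\}$ is not regular. So 2 fails. ∎

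Bès asks in [1, §5] whether the reduction to unary relations extends to arbitrary predicates. Corollary 2 extends it to all predicates satisfying (N). We do not address the general question.
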